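\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\Oint}{{\mathcal O}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\gp}[1]{\left\langle #1 \right\rangle}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{requirement}[theorem]{Requirement}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@theorem=\c@subsection
\makeatother

\begin{document}

\title[Ascending HNN extensions of free groups]{Ascending HNN extensions of free groups inside $\SL\R$ and $\SL\Q(x)$}
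\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\SL\R$ contains a strictly ascending HNN extension of a free group of rank $6$. Calegari and Dunfield found such a subgroup in $\SL\C$. More generally, $\SL K$ contains a strictly ascending HNN extension of a non-abelian finitely generated free group whenever the field $K$ has characteristic zero and is not algebraic over $\Q$. Over every such field, the monomorphism can be chosen so that none of its powers preserves a free product decomposition. This answers a question of Sapir, in the form recorded by Calegari and Dunfield. The examples come from curves of representations of fibered hyperbolic $3$-manifold groups. Each curve passes through the geometric representation, and along it one element keeps an eigenvalue whose square is an integer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

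An injective endomorphism $\phi$ of a group $F$ determines the \emph{ascending HNN extension}
\[
F*_\phi=\gp{F,t \mid tft^{-1}=\phi(f) \text{ for } f\in F},
\]
which is \emph{strictly ascending} when $\phi(F)\neq F$. Dru\c{t}u and Sapir \cite{DS} asked whether such a group, with $F$ free of finite rank at least two, can embed in $\SL\C$. Calegari and Dunfield \cite{CD} found one with $F$ of rank $6$. Later Button \cite{Button} gave examples that are linear over $\Z$, with no control on the dimension.

The subgroup in \cite{CD} contains an element whose squared trace generates $\Q(\sqrt{-3})$. It therefore cannot be moved into $\SL\R$ by conjugation or by a field automorphism. Our first result is that the same abstract group nevertheless has faithful real representations.

\begin{theorem}\label{thm:real}
There is a strictly ascending HNN extension of a free group of rank $6$ inside $\SL\R$.
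\end{theorem}

Calegari and Dunfield call a monomorphism reducible when it preserves a free product decomposition into proper factors. They note that theirs are all reducible, and record Sapir's question of whether irreducible examples exist \cite[\S1]{CD}. We read their condition broadly: $\phi$ \emph{preserves a free product decomposition} if $F=A_1*\dots*A_l$, with $l\geq2$ and all $A_i$ non-trivial, and each $\phi(A_i)$ is conjugate in $F$ into some $A_j$. Our second result answers the question in this form, over a large class of fields.

\begin{theorem}\label{thm:field}
Let $K$ be a field of characteristic zero which is not algebraic over $\Q$, for instance $\Q(x)$, $\R$ or $\Q_p$. Then $\SL K$ contains a strictly ascending HNN extension $F*_\phi$ of a non-abelian finitely generated free group such that
\begin{enumerate}
\item no positive power of $\phi$ preserves a free product decomposition of $F$, and
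\item $\phi$ maps no non-trivial proper free factor of $F$ into a conjugate of itself.
\end{enumerate}
For $K=\R$ one can take $F$ of rank $21$.
\end{theorem}

These properties are weaker than irreducibility in the sense of Bestvina and Handel, which we do not achieve; see Remark~\ref{rem:BH}. We begin with two general constructions, and then supply examples to which they apply.

\subsection{Surface bundles over a valuation ring}

Let $\Oint$ be a discrete valuation ring containing $\Q$, with uniformizer $\varpi$, residue field $k$ and field of fractions $E$. Both constructions start from a group of the following kind.

\begin{requirement}\label{req}
The group $\Gamma=P\rtimes\gp\beta$ is a subgroup of $\SL\Oint$, and:
\begin{enumerate}
\item $\Gamma$ is isomorphic to the fundamental group of an orientable, noncompact, finite volume hyperbolic $3$-manifold fibering over $S^1$, in such a way that $P$ is the fiber group and $\beta$ is loxodromic;
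\item the reduction map $\Gamma\to\SL k$ is injective;
\item $\beta=\diag(\lambda,\lambda^{-1})$, where $n=\lambda^2$ is an integer and $n\geq3$.
\end{enumerate}
\end{requirement}

Thus $P$ is free of some finite rank $d\geq 2$. The word ``loxodromic'' always refers to the hyperbolic structure in (1). In a torsion-free Kleinian group, solvable subgroups are abelian, and the centralizer of a loxodromic element is cyclic and malnormal. Since $\beta$ generates $\Gamma/P$, its centralizer is $\gp\beta$.

The use of a fiber group normalized by such a $\beta$ is the idea of \cite{CD}, where $\Gamma$ is the Kleinian group itself. We instead deform the geometric representation while holding the eigenvalues of $\beta$ fixed. The generic point of such a deformation is still faithful, and it can be defined over a field that does not contain the trace field.

\subsection{The first construction}

This one is due to Calegari and Dunfield. Put
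\[
\mu=\mat{1}{\varpi^{-1}}{0}{1},\qquad B=\gp{\beta,\mu}\cong\Z[1/n]\rtimes\Z,
\]
so that $\beta\mu\beta^{-1}=\mu^n$.

\begin{lemma}\label{lem:first}
The subgroup $\gp{\Gamma,\mu}$ of $\SL E$ is the amalgam $\Gamma*_{\gp\beta}B$.
\end{lemma}

Neither $P$ nor $\gp\mu$ meets $\gp\beta$ non-trivially, so they generate $P*\gp\mu$, which is free of rank $d+1$. Conjugation by $\beta$ takes this group onto its proper subgroup $P*\gp{\mu^n}$.

Now every element of an ascending HNN extension $F*_\phi$ has the form $t^{-i}ft^j$. Hence a quotient of $F*_\phi$ is equal to $F*_\phi$, provided $F$ injects into it and it has a homomorphism to $\Z$ which kills $F$ but not $t$. It follows that $\gp{\Gamma,\mu}$ is a strictly ascending HNN extension of a free group of rank $d+1$.

\subsection{The second construction}

Choose a subgroup $Q$ of index two in $P$. Some positive power of $\beta$ normalizes $Q$. We rename this power $\beta$ and replace $\Gamma$, $n$ and $B$ accordingly; Requirement~\ref{req} still holds. Then $\Delta=Q\rtimes\gp\beta$ has index two in $\Gamma$. Pick $\gamma\in P\setminus Q$ and put
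\[
\beta'=\gamma\beta\gamma^{-1},\qquad
\nu=\mat{1}{(1-n)^{-1}\varpi^{-1}}{0}{1},\qquad
t=\nu\gamma^{-1}.
\]
We have $\beta'=q\beta$ for some $q\in Q$, and $t\beta't^{-1}=\nu\beta\nu^{-1}=\mu\beta$.

\begin{lemma}\label{lem:second}
The subgroup $G=\gp{\Delta,\mu,t}$ of $\SL E$ is the HNN extension
\[
\gp{\Delta*_{\gp\beta}B,\ t \mid t\beta't^{-1}=\mu\beta}.
\]
\end{lemma}

So $G$ is the fundamental group of a graph of groups with two vertices joined by two edges. Let $e=t^2\beta^{-1}$, and let $F$ be generated by $Q$, $tQt^{-1}$, $\mu$, $t\mu t^{-1}$ and $e$.

\begin{lemma}\label{lem:irred}
The group $F$ is free of rank $4d+1$. Conjugation by $t$ restricts to a non-surjective monomorphism $\phi$ of $F$, and $G=F*_\phi$. Moreover, $\phi$ has properties (1) and (2) of Theorem~\ref{thm:field}.
\end{lemma}

We prove the three lemmas in Section~\ref{sec:lemmas}. In Section~\ref{sec:real} we meet Requirement~\ref{req} with $E\subset\R$ and $d=5$, which gives Theorem~\ref{thm:real} and the last sentence of Theorem~\ref{thm:field}. In Section~\ref{sec:Qx} we meet it with $E=\Q(x)$. Every field in Theorem~\ref{thm:field} contains a copy of $\Q(x)$, so this gives the rest.

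\begin{remark}\label{rem:BH}
In the terminology of Bestvina and Handel, an endomorphism is also called reducible if it cyclically permutes, up to conjugacy, some of the factors in a non-trivial free product decomposition. Our $\phi$ is reducible in that sense, as it interchanges $Q$ and $tQt^{-1}$ up to conjugacy. Mutanguha \cite{Mut} proved that a non-surjective endomorphism which is irreducible in that sense has a word-hyperbolic mapping torus. Such a group cannot contain $B$, so this stronger form of Sapir's question is out of reach of our method.
\end{remark}

\begin{remark}
We do not know whether a non-abelian base of rank less than $6$ is possible. Nor do we know whether there are examples over number fields or in positive characteristic.
\end{remark}

\section{Proofs of the lemmas}\label{sec:lemmas}

As in \cite{CD}, we use the tree of a discrete valuation; see \cite{Serre} for this tree and for Bass--Serre theory.

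\begin{proof}[Proof of Lemmas~\ref{lem:first} and~\ref{lem:second}]
Let $T$ be the tree of $\SL E$, whose vertices we view as balls in $E$. Consider the adjacent vertices $o=\Oint$ and $o'=\varpi^{-1}\Oint$.

The group $\Gamma$ fixes $o$. It acts on the edges at $o$ as it does on $\Proj^1(k)$, with $[o,o']$ corresponding to $\infty$. By Requirement~\ref{req}(2), the stabilizer of $\infty$ is solvable. It contains $\beta$, so it equals $\gp\beta$. The orbit $\Gamma\infty$ therefore splits into two $\Delta$-orbits, those of $\infty$ and $\gamma\infty$, and these two points have stabilizers $\gp\beta$ and $\gp{\beta'}$.

The group $B$ and the element $\nu$ fix $o'$. The edges from $o'$ to the balls $c\varpi^{-1}+\Oint$ are indexed by the residue of $c$ in $k$, with $[o',o]$ corresponding to $0$. Here $B$ acts faithfully by the maps $c\mapsto n^ic+b$, with $b\in\Z[1/n]$, and $\nu$ acts as translation by $c_0=1/(1-n)$. The stabilizers in $B$ of $0$ and $c_0$ are $\gp\beta$ and $\gp{\mu\beta}$. These two points lie in different $B$-orbits, because $n\geq3$ implies $c_0\notin\Z[1/n]$.

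Let $X$ be the Bass--Serre tree of the abstract group in Lemma~\ref{lem:second}. It has vertices $v_\Delta$ and $v_B$ with stabilizers $\Delta$ and $B$. Its two orbits of edges are represented by $[v_\Delta,v_B]$ and $[v_\Delta,t^{-1}v_B]$, with stabilizers $\gp\beta$ and $\gp{\beta'}$. In $T$ we have $t^{-1}o'=\gamma o'$ and $to=\nu o$. Hence $v_\Delta\mapsto o$, $v_B\mapsto o'$ extends to an equivariant simplicial map $X\to T$.

By the previous two paragraphs, this map is injective on the edges at $v_\Delta$ and on the edges at $v_B$. A locally injective map of trees is injective. So an element of the abstract group which is trivial in $\SL E$ fixes $v_\Delta$, lies in $\Delta$, and is trivial. This proves Lemma~\ref{lem:second}. The same argument, with $\Gamma$ in place of $\Delta$ and only the first orbit of edges, proves Lemma~\ref{lem:first}.
\end{proof}

We will need the following well-known property of fiber groups.

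\begin{lemma}\label{lem:fiber}
Let $H$ be a non-trivial free factor of $Q$. If $\tau Hτ^{-1}\subset H$ for some loxodromic $\tau\in\Delta\setminus Q$, then $H=Q$.
\end{lemma}

\begin{proof}
The group $\tau H\tau^{-1}$ is a free factor of $Q$ contained in $H$, and hence a free factor of $H$. It has the same rank as $H$, so it equals $H$. Thus $\Lambda=\gp{H,\tau}=H\rtimes\Z$ has Euler characteristic zero. It is not abelian, because the centralizer of $\tau$ meets $Q$ trivially.

Take an irreducible compact core of $\H^3/\Lambda$, which exists by \cite{Scott}. It has Euler characteristic zero, so its boundary consists of tori. These are incompressible since $\Lambda$ is not cyclic. Every end of $\H^3/\Lambda$ is therefore a cusp, and $\Lambda$ has finite index in $\Delta$. So the free factor $H=\Lambda\cap Q$ has finite index in $Q$, which forces $H=Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:irred}]
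We keep the tree $X$, and use two homomorphisms $h,\epsilon\colon G\to\Z$. Both kill $Q$ and $\mu$ and send $t$ to $1$, while $h(\beta)=2$ and $\epsilon(\beta)=0$.

The kernel of $h$ acts on $X$ with trivial edge stabilizers. The quotient is a circle with four edges, and it is traversed once by the path $\sigma$ with vertices
\[
v_\Delta,\quad v_B,\quad tv_\Delta,\quad tv_B,\quad t^2v_\Delta=ev_\Delta.
\]
Writing $B_0\cong\Z[1/n]$ for the group of translations in $B$, we get
\[
\ker h=Q*B_0*tQt^{-1}*tB_0t^{-1}*\gp e .
\]
Consequently
\[
F=Q*\gp\mu*tQt^{-1}*\gp{t\mu t^{-1}}*\gp e ,
\]
which is free of rank $2(2d-1)+3=4d+1$. The union $F\sigma$ is an $F$-invariant subtree of $X$. The stabilizers in $F$ of the first four vertices of $\sigma$ are the first four factors above.

For $p\in Q$, the defining relations give
\[
t^2pt^{-2}=e(\beta p\beta^{-1})e^{-1},\qquad
t^2\mu t^{-2}=e\mu^ne^{-1},\qquad
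tet^{-1}=e\mu^{-1}(tqt^{-1}).
\]
So conjugation by $t$ restricts to a monomorphism $\phi$ of $F$. These formulas show that $\phi$ acts on $H_1(F;\Z)$ with determinant $\pm n$; in particular it is not onto. Since $\beta=e^{-1}t^2$, the group $G$ is generated by $F$ and $t$. The homomorphism $h$ then shows that $G=F*_\phi$.

Properties (1) and (2) will follow from this claim: \emph{if $A$ is a non-trivial proper free factor of $F$, and $\phi^m(A)\subset gAg^{-1}$ for some $m\geq1$ and $g\in F$, then $\epsilon(A)=0$ and $m$ is even.}

Put $\tau=g^{-1}t^m$, so that $\tau A\tau^{-1}\subset A$. Let $X_A$ be the minimal $A$-invariant subtree of $X$. If $A$ fixes a vertex, that vertex is unique because edge stabilizers in $F$ are trivial, and we take it to be $X_A$. In either case $X_A/A$ is finite and $\tau X_A\subset X_A$. Define a height function $\ell$ on the vertices of $X$ by
\[
\ell(fv_\Delta)=\epsilon(f),\qquad \ell(fv_B)=\epsilon(f)+\tfrac12\qquad(f\in G).
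\]
It changes by $\pm\frac12$ along each edge.

Suppose for a contradiction that $\epsilon(a)\neq0$ for some $a\in A$. The element $\tau$ induces a self-map of the finite set of $A$-orbits of edges of $X_A$, and some positive power of this self-map is idempotent. Let $\rho$ be the corresponding power of $\tau$. Then $\rho$ takes each edge of $\rho X_A$ into its own $A$-orbit. The axis $L$ of $\rho a\rho^{-1}$ lies in $\rho X_A\subset F\sigma$, and $\ell$ takes every value in $\frac12\Z$ on $L$. As $\epsilon(F)\subset2\Z$, it follows that $L$ contains an $F$-translate of each of $v_\Delta$, $v_B$, $tv_\Delta$ and $tv_B$.

Let $v$ be a vertex of $L$, with stabilizer $G_v$. Choose $a_1,a_2\in A$ so that $\rho_1=a_1\rho$ and $\rho_2=a_2\rho$ fix the two edges of $L$ at $v$. Both $\rho_i$ fix $v$, and both are non-trivial since $h(\rho_i)>0$. Now the stabilizers of distinct edges at a vertex of $X$ intersect trivially. At $v_\Delta$ this is the malnormality of $\gp\beta$ in $\Gamma$, and at $v_B$ it holds because an affine map fixing two points is the identity. Hence $\rho_1\rho_2^{-1}=a_1a_2^{-1}$ is a non-trivial element of $A\cap G_v$.

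Taking $v$ in the $F$-orbits of $v_B$ and $tv_B$, we see that $A$ contains $F$-conjugates of non-zero powers of $\mu$ and of $t\mu t^{-1}$. Next take $v$ in the $F$-orbit of $v_\Delta$ or $tv_\Delta$. Then $G_v$ is a conjugate of $\Delta$ with fiber group $Q_v=F\cap G_v$. By the Kurosh subgroup theorem, $A\cap Q_v$ is a free factor of $Q_v$, and we have just seen that it is non-trivial. It is conjugated into itself by $\rho_1$, which fixes an edge and so is loxodromic. Lemma~\ref{lem:fiber} gives $Q_v\subset A$.

Together with $\epsilon(a)\neq0$, these facts show that $H_1(A;\Q)\to H_1(F;\Q)$ is onto. This is impossible for a proper free factor, so $\epsilon(A)=0$.

It follows that $\ell$ is bounded on $X_A$. Since $\tau X_A\subset X_A$, we must have $\epsilon(\tau)=0$. Thus $m=\epsilon(g)$ is even, and the claim is proved.

Property (2) is the case $m=1$ of the claim. For (1), suppose that $F=A_1*\dots*A_l$ is a decomposition preserved by $\phi^m$. The map $\phi^m$ is onto on $H_1(F;\Q)$, so the induced map on the indices $1,\dots,l$ is onto, and hence a permutation. A further power of $\phi$ therefore takes each $A_i$ into a conjugate of itself. By the claim, $\epsilon$ vanishes on every $A_i$, contradicting $\epsilon(e)=2$.
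\end{proof}

\section{Example over the real numbers}\label{sec:real}

Write $\zeta=e^{\pi i/3}$ and $\theta=2\zeta-1=\sqrt{-3}$. We take the following facts from \cite[\S3]{CD}. The nonorientable cusped hyperbolic manifold $M=y505$ has
\[
\pi_1(M)=\gp{a,b\mid aabbaaBAbaBabAABBAbAAB},
\]
where in this presentation capital letters denote inverses. The hyperbolic structure gives the faithful action
\[
a\colon z\mapsto1+\frac{1+\zeta}{\bar z},\qquad
b\colon z\mapsto\frac{(\zeta-2)z+5\zeta-1}{z+1-4\zeta};
\]
we have canceled a common factor from their formula for $b$. The kernel $P$ of the homomorphism $a\mapsto1$, $b\mapsto0$ is free of rank $5$. The orientation cover $N$ of $M$ fibers over the circle with fiber group $P$, and $\pi_1(N)=P\rtimes\gp\beta$, where $\beta=a^2$.

Put $m=a^2b$ and $m_i=a^ima^{-i}$. Substituting $b=a^{-2}m$ turns the relator into $R_0$, where
\[
R_i=m_i\,m_{i-2}\,m_i^{-1}\,m_{i-1}\,m_i^{-1}\,m_{i+1}\,m_{i-1}^{-1}\,m_{i+1}^{-1}\,m_i\,m_{i-2}^{-1}.
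\]
Therefore
\[
\pi_1(N)=\gp{\beta,m_0,m_1\mid R_0,R_1},\qquad\text{with } m_{i+2}=\beta m_i\beta^{-1}.
\]

\subsection{A curve of representations}

Consider the matrices
\begin{equation}\label{eq:family}
\beta=\mat3001,\qquad
m_0=\mat{p}{1}{-v}{r},\qquad
m_1=\mat{v}{1}{v/3}{y},
\end{equation}
where $p=-(2+s)w/3$, $r=(2-s)/3$ and $v=wy$. We impose on the parameters $s,w,y$ the two equations
\begin{align}
9y(sw+4-s)&=9(2-s)+(2+s)w,\label{eq:one}\\
3y(9-w)&=(2-s)(4+s)+s(2+s)w.\label{eq:two}
\end{align}

\begin{lemma}\label{lem:curve}
Suppose that $s,w,y$ lie in a field of characteristic zero and satisfy \eqref{eq:one} and \eqref{eq:two}, and that $m_0$ and $m_1$ are invertible. Then \eqref{eq:family} defines a representation of $\pi_1(N)$ in $\PGL$ of that field.
\end{lemma}

\begin{proof}
Let $j=\diag(1,-1)$ and $\sigma_i=jm_{i+1}^{-1}m_{i+2}$. We work in $\PGL$, where inverses may be replaced by adjugates. Using $py=v(r-\frac43)$, we find
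\[
\sigma_{-1}=\mat{v(r-\frac13)}{r-y}{-v(v+\frac p3)}{-v(r-\frac13)},\qquad
\sigma_0=\mat{v(r-1)}{3y-r}{v(v+p)/3}{-v(r-1)}.
\]
Both have trace zero. Moreover,
\begin{align*}
\tr(\sigma_{-1}m_{-1})&=-\tfrac{v}{27}\bigl(9y(sw+4-s)-9(2-s)-(2+s)w\bigr),\\
\tr(\sigma_0m_0)&=-\tfrac{v}{9}\bigl(3y(9-w)-(2-s)(4+s)-s(2+s)w\bigr),
\end{align*}
and these vanish by \eqref{eq:one} and \eqref{eq:two}. Elements of trace zero are involutions. Conjugating by powers of $\beta$, we conclude that for every $i$ the element $\sigma_i$ is an involution with $\sigma_im_i\sigma_i=m_i^{-1}$.

Note that $v\neq0$, as $m_1$ is invertible. Put
\[
f_0=\mat01v0,\qquad f_1=\mat0{-3}v0 .
\]
For $i=0,1$, direct calculation shows that conjugation by $f_i$ fixes $j$, inverts $\beta$ and $m_i$, and takes $m_{i+1}$ to $jm_{i-1}^{-1}j$. It therefore takes $\sigma_i$ to
\[
\sigma_i'=m_{i-1}\,j\,m_{i-2}^{-1},
\]
which is thus another involution inverting $m_i$.

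We now check $R_0$; raising all indices by one gives $R_1$. Put $g=m_{-1}j$. Since $m_0^{-1}m_1=j\sigma_{-1}$, we have
\[
m_{-1}(m_0^{-1}m_1)m_{-1}^{-1}(m_1^{-1}m_0)=m_{-1}jm_{-1}j=g^2 .
\]
On the other hand, $\sigma_{-2}=g^{-1}m_0=m_{-2}^{-1}\sigma_0'm_0$. As $\sigma_{-2}$ is an involution, $g=m_0\sigma_{-2}$ and
\[
g^2=m_0\,\sigma_{-2}m_0\sigma_{-2}^{-1}=m_0\,m_{-2}^{-1}m_0^{-1}m_{-2}.
\]
Hence $R_0=m_0m_{-2}m_0^{-1}\cdot g^2\cdot m_{-2}^{-1}=1$.
\end{proof}

For $w\neq9$, equation \eqref{eq:two} determines $y$, and then \eqref{eq:one} is equivalent to
\[
D(s,w)=(2+s)(3s^2+1)w^2+6s(5-s^2)w-3(2-s)(s^2+11)=0 .
\]
As a quadratic in $w$, the polynomial $D$ has coprime coefficients. Its discriminant is $-48(13s^4-50s^2-11)$, which is not a square in $\C(s)$. So $D$ is irreducible.

\subsection{The geometric point}

The element $m$ acts by $z\mapsto z+3\bar\zeta$. In the coordinate $u=(z-\zeta+1)/(z-\zeta-1)$, the element $a$ acts by $u\mapsto\theta\bar u$. Thus $\beta$ acts by $u\mapsto3u$, and $m_0$ and $m_1$ are represented by
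\[
\mat{-(4+\theta)/3}{1}{-1}{(2-\theta)/3}
\quad\text{and}\quad
\mat{(3+4\theta)/9}{1}{1/3}{(3-2\theta)/9}.
\]
Multiply both matrices by $\xi=(3+4\theta)/9$ and conjugate them by $\diag(\xi^{-1},1)$. The result is \eqref{eq:family} at
\[
s=-\frac{5\theta}{9},\qquad w=\frac{6\theta-5}{7},\qquad y=\frac{11+2\theta}{27}.
\]
At this point both sides of \eqref{eq:one} equal $18+64\theta/9$, and both sides of \eqref{eq:two} equal $(112+10\theta)/9$. So the geometric representation lies on our curve.

Let $\mathcal R$ be the local ring of the domain $\Q[s,w]/(D)$ at this point. The matrices \eqref{eq:family} lie in $\mathrm{GL}_2\mathcal R$. The resulting projective representation of $\pi_1(N)$ is faithful, since it specializes to a faithful one.

In fact the relations hold in $\mathrm{GL}_2\mathcal R$. Each $R_i$ has exponent sum zero in each generator, so its value is a scalar matrix of determinant one, that is, $\pm I$. This sign can be read off at the geometric point, and it is unchanged by rescaling the generators. It is $+$ because the geometric representation lifts to $\SL\C$ \cite{Culler}.

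\subsection{A real point}

At $s=0$, the equation $D=0$ has the simple root $w=\sqrt{33}$, and there $y=(9+\sqrt{33})/18>4/9$. So at this point both
\[
\det m_0=w\Bigl(y-\frac{4-s^2}{9}\Bigr)
\qquad\text{and}\qquad
\det m_1=wy\Bigl(y-\frac13\Bigr)
\]
are positive. Choose a transcendental real number $s$ close to $0$, and let $w$ be the root of $D$ close to $\sqrt{33}$. The determinants remain positive. Since $D$ is irreducible and $s$ is transcendental, this choice embeds $\mathcal R$ in $\R$. Dividing each generator by the square root of its determinant, we obtain a faithful representation
\[
\pi_1(N)\to\SL\R,\qquad \beta\mapsto\diag(\sqrt3,1/\sqrt3).
\]

Its image $\Gamma$ lies in $\SL k$ for some finitely generated subfield $k$ of $\R$. Let $\varpi\in\R$ be transcendental over $k$, and let $\Oint$ be the localization of $k[\varpi]$ at $(\varpi)$. Then $\Gamma$ satisfies Requirement~\ref{req} with $E=k(\varpi)\subset\R$ and $d=5$. The first construction now proves Theorem~\ref{thm:real}, and the second gives a real example of rank $21$ for Theorem~\ref{thm:field}.

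\section{Example over the field of rational functions}\label{sec:Qx}

The curve of the last section has genus one, so it cannot be parametrized over $\Q(x)$. We use a reflection group instead.

\subsection{A right-angled polyhedron}

Let $C_1$ and $C_2$ be the real and imaginary axes in $\C$, and consider six circles:
\[
\begin{array}{c|cccccc}
 & C_3 & C_4 & C_5 & C_6 & C_7 & C_8\\ \hline
\text{center} & 0 & 0 & 2 & 1+\theta/3 & 1+\theta & 2\theta/3\\
\text{radius} & 1 & \sqrt3 & 1 & 1/\sqrt3 & 1 & 1/\sqrt3
\end{array}
\]
The curves $C_i$ and $C_j$ are orthogonal when $ij$ is one of
\begin{equation}\label{eq:pairs}
12,\ 13,\ 14,\ 15,\ 23,\ 24,\ 28,\ 36,\ 38,\ 45,\ 47,\ 56,\ 67,\ 78,
\end{equation}
and every other pair is tangent or disjoint.

In the upper half-space, let $\Pi$ be the region over the first quadrant which lies inside the hemisphere on $C_4$ and outside the other five hemispheres. The discs bounded by $C_5,\dots,C_8$ cover the part of the annulus $1\leq|z|\leq\sqrt3$ in that quadrant, and the closure of $\Pi$ meets the sphere at infinity only in the four points $1$, $1+\zeta$, $\zeta$ and $\theta$. So $\Pi$ is a right-angled polyhedron of finite volume. It is a quarter of the right-angled ideal hexagonal antiprism, one of the drums in \cite[\S6.8]{Thurston}.

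Let $W$ be the group generated by the reflections $r_1,\dots,r_8$ in the faces of $\Pi$. It is a right-angled Coxeter group. Its orientation-preserving subgroup $W^+$ has generators $g_i=r_ir_1$, with relations $g_1=1$ and $(g_ig_j^{-1})^2=1$ for the pairs in \eqref{eq:pairs}.

\subsection{The deformation}

Let $\Oint$ be the localization of $\Q[x]$ at the prime $\varpi=x^2+3$. We identify its residue field with $\Q(\theta)$ by $x\mapsto\theta$. Define
\begin{gather*}
N_1=\mat1001,\quad N_2=\mat{-1}001,\quad N_3=\mat0110,\quad N_4=\mat0310,\quad N_5=\mat2{-3}1{-2},\\
N_6=\mat{1-x^{-1}}{-1}{1}{-1-x^{-1}},\quad
N_7=\mat{x+1}{-3}{1}{x-1},\quad
N_8=\mat{-2x^{-1}}{-1}{1}{-2x^{-1}}.
\end{gather*}
The last three determinants are $x^{-2}$, $x^2+2$ and $1+4x^{-2}$, so all eight matrices lie in $\mathrm{GL}_2\Oint$. For each pair in \eqref{eq:pairs}, one checks that $\tr(N_i\adj N_j)=0$ identically in $x$. Hence $g_i\mapsto N_i$ defines a homomorphism $W^+\to\PGL\Oint$.

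At $x=\theta$, the map $z\mapsto N_i(\bar z)$ is the reflection in $C_i$. So the reduction of our homomorphism modulo $\varpi$ is the geometric action of $W^+$, and is faithful. Finally, the loxodromic element $\beta_0=r_4r_3$ maps to $N_4N_3^{-1}=\diag(3,1)$, which does not depend on $x$.

The determinant $W^+\to\Oint^\times/(\Oint^\times)^2$ has finite image, and its kernel maps into $\SL\Oint/\{\pm I\}$. By Selberg's lemma, the preimage of that kernel in $\SL\Oint$ has a torsion-free subgroup $\Lambda$ of finite index. We may regard $\Lambda$ both as a subgroup of $\SL\Oint$ with injective reduction and as a subgroup of finite index in $W^+$.

\subsection{Fibering}

It remains to find a fibration which is non-trivial on a power of $\beta_0$. Recall that a group is \emph{RFRS} if it has a descending chain of finite index normal subgroups $\Lambda_i$, starting with the whole group and with trivial intersection, such that $\Lambda_{i+1}$ contains the kernel of $\Lambda_i\to H_1(\Lambda_i;\Q)$. This property passes to subgroups. We use two theorems of Agol \cite[Theorems 2.2 and 5.1]{Agol}:
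\begin{enumerate}
\item Every finitely generated right-angled Coxeter group has an RFRS subgroup of finite index.
\item Let $Y$ be a compact, connected, orientable, irreducible $3$-manifold with $\chi(Y)=0$ and RFRS fundamental group. Then every non-zero class in $H^1(Y)$ pulls back, in some finite cover, to a class in the closed cone over a fibered face of the Thurston norm ball.
\end{enumerate}

By (1), we may shrink $\Lambda$ so that it is RFRS. Take a positive power of $\beta_0$ lying in $\Lambda$. It lies in $\Lambda_i\setminus\Lambda_{i+1}$ for some $i$, so some class in $H^1(\Lambda_i;\Z)$ is non-zero on it. Apply (2) to this class, and perturb the pullback to a rational class in the interior of the fibered cone. We obtain a fibered finite cover of $\H^3/\Lambda$, with fiber group $P$, which contains a positive power $\beta$ of $\beta_0$ with $\beta\notin P$.

The group $\Gamma=P\rtimes\gp\beta$ has finite index in $\Lambda$, and is again the group of a fibered manifold with fiber group $P$. As an element of $\SL\Oint$, the matrix $\beta$ is diagonal and acts by $z\mapsto 3^iz$ for some $i\geq1$. Thus $\Gamma$ satisfies Requirement~\ref{req} with $E=\Q(x)$. Together with Lemma~\ref{lem:irred}, this proves Theorem~\ref{thm:field}.

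\begin{thebibliography}{Mut}

\bibitem[Ag]{Agol}
I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), 269--284. arXiv:0707.4522.

\bibitem[Bu]{Button}
J.~O. Button, \emph{Strictly ascending HNN extensions of finite rank free groups that are linear over $\Z$}, arXiv:1302.5370.

\bibitem[CD]{CD}
D.~Calegari and N.~M. Dunfield, \emph{An ascending HNN extension of a free group inside $\SL\C$}, Proc. Amer. Math. Soc. \textbf{134} (2006), 3131--3136. arXiv:math/0412136.

\bibitem[Cu]{Culler}
M.~Culler, \emph{Lifting representations to covering groups}, Adv. in Math. \textbf{59} (1986), 64--70.

\bibitem[DS]{DS}
C.~Dru\c{t}u and M.~Sapir, \emph{Non-linear residually finite groups}, J. Algebra \textbf{284} (2005), 174--178. arXiv:math/0405470.

\bibitem[Mut]{Mut}
J.~P. Mutanguha, \emph{Irreducible nonsurjective endomorphisms of $F_n$ are hyperbolic}, arXiv:1908.08214.

\bibitem[Sc]{Scott}
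G.~P. Scott, \emph{Compact submanifolds of $3$-manifolds}, J. London Math. Soc. (2) \textbf{7} (1973), 246--250.

\bibitem[Se]{Serre}
J.-P. Serre, \emph{Trees}, Springer-Verlag, Berlin, 1980.

\bibitem[Th]{Thurston}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
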